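\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\allowdisplaybreaks

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Stationary capillary hypersurfaces]{Weiss monotonicity and stationary capillary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chodosh, Edelen and Li showed that the area density of smooth minimizing capillary hypersurfaces converges to the Weiss energy as the contact angle tends to zero. We prove this convergence for stationary sets of finite perimeter, with an explicit error bound, under a sharp density hypothesis and a one-sided contact angle condition. As an application we obtain an $\eps$-regularity theorem for arbitrary stationary sets, with constants independent of the angle. In $\R^3$ we determine the optimal density threshold.
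\end{abstract}

\maketitle

\section{Introduction}

This paper concerns capillary hypersurfaces which are critical points of the energy but need not minimize it. Chodosh, Edelen and Li \cite{CEL1} proved that smooth minimizers with small contact angle are graphs, which converge after renormalization to a minimizer of the Alt--Caffarelli functional. In \cite{CEL2} they showed that the area density tends to the Weiss energy in this limit, and deduced a curvature estimate for smooth minimizers which is uniform in the angle. We remove minimality and smoothness from both results and make both quantitative.

Write $x=(x_1,y)\in\R\times\R^n$ and $\R^{n+1}_+=\{x_1>0\}$, and identify $\R^n$ with $\{x_1=0\}$. For $\theta\in(0,\pi)$ and a set $\Omega\subset\R^{n+1}_+$ of locally finite perimeter, the capillary energy and the associated signed varifold are
\begin{align*}
\cA^\theta(\Omega)&=\haus^n(\del^*\Omega\cap\R^{n+1}_+)-\cos\theta\,\haus^n(\del^*\Omega\cap\R^n),\\
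V&=[\del^*\Omega\cap\R^{n+1}_+]-\cos\theta\,[\del^*\Omega\cap\R^n].
\end{align*}
We call $\Omega$ \emph{stationary} for $\cA^\theta$ in $B_1$ if $\delta V(X)=0$ for all $X\in C^1_c(B_1;\R^{n+1})$ tangent to $\R^n$. Let $M$ be the closure of $\del^*\Omega\cap\R^{n+1}_+$ in $B_1$, and put $\del M=M\cap\R^n$. For $x\in\R^n$ the density ratio and the density excess
\[
\Theta_V(x,r)=\frac{\|V\|(B_r(x))}{\omega_nr^n},\qquad E(x,r)=\Theta_V(x,r)-\frac{1-\cos\theta}{2}
\]
are nondecreasing in $r$ \cite{KaTo}. Here $\|V\|$ is the signed mass. The excess of a capillary half-plane vanishes along its boundary, and $E$ is unchanged when $(\Omega,\theta)$ is replaced by $(\R^{n+1}_+\setminus\Omega,\pi-\theta)$.

Stationarity alone does not control the contact angle: the set
\begin{equation}\label{eqn:vee}
\{0<x_1<|x_{n+1}|\}
\end{equation}
is stationary for every $\theta$. By a \emph{cap} we mean a set $B\cap\R^{n+1}_+$, where $B\subset B_1$ is an open ball meeting $\R^n$. Its angle is the interior dihedral angle along its edge $\del B\cap\R^n$. For $\theta\le\pi/2$, we call $x\in\del M$ a \emph{crease} if it lies on the edge of a cap of angle greater than $\theta$ which is contained in $\Omega$ up to a null set. Smooth stationary sets have no creases, and neither do minimizers, smooth or not (Lemma \ref{lem:crease}).

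The limit objects will be the \emph{variational solutions} of the Bernoulli problem studied by Kriventsov and Weiss \cite{KrWe}. These are pairs $(v,\chi)$, where $v\ge0$ is locally Lipschitz and harmonic in $\{v>0\}$, $\chi\ge1_{\{v>0\}}$ takes values in $\{0,1\}$, and
\begin{equation}\label{eqn:inner}
\int(|Dv|^2+\chi)\dive X-2Dv\cdot DX\,Dv\;dy=0
\end{equation}
for all compactly supported smooth vector fields $X$. Their Weiss energy is
\[
W_{v,\chi}(x,r)=r^{-n}\int_{B^n_r(x)}(|Dv|^2+\chi)\,dy-r^{-n-1}\int_{\del B^n_r(x)}v^2\,d\sigma .
\]
It is nondecreasing in $r$, and if it is constant in $r$ then $v$ is $1$-homogeneous about $x$ \cite{Weiss,KrWe}. We write $W_v$ when $\chi=1_{\{v>0\}}$.

Our main result is the following.

\begin{theorem}[convergence for stationary sets]\label{thm:conv}
Let $\theta_i\to0$, and let $\Omega_i$ be stationary for $\cA^{\theta_i}$ in $B_1$ and without creases. Suppose that $0\in\del M_i$ and
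\begin{equation}\label{eqn:conv-hyp}
\lambda:=\limsup_i\Theta_{V_i}(0,1)<1 .
\end{equation}
Then $\lambda\ge0$. Put $\rho=(1-\lambda^{1/n})^2$. For each $s<\rho$ the following hold, with $C=C(n,s/\rho)$.
\begin{enumerate}
\item[(i)] For large $i$ there is $u_i:B^n_s\to[0,\infty)$ with $\Lip(u_i)\le C\theta_i$ such that $\Omega_i=\{0<x_1<u_i(y)\}$ in $B_s$, up to a null set.
\item[(ii)] For these $i$ and every ball $B^n_r(x)\subset B^n_s$, the function $v_i=\theta_i^{-1}u_i$ satisfies
\begin{equation}\label{eqn:rate}
\Big|\theta_i^{-2}\Theta_{V_i}(x,r)-\frac1{2\omega_n}W_{v_i}(x,r)\Big|\le C\theta_i^2\Big(1+\frac{v_i(x)}r\Big)^4 .
\end{equation}
\item[(iii)] Along a subsequence, $v_i\to v$ in $(C^0_{loc}\cap W^{1,2}_{loc})(B^n_\rho)$ and $1_{\{v_i>0\}}\to\chi$ in $L^1_{loc}(B^n_\rho)$, where $(v,\chi)$ is a variational solution. Each point of $\del\{v>0\}\cap B^n_\rho$ is a limit of points of $\del M_i$. Whenever $x_i\to x$ in $B^n_\rho$ and $r_i\to r\in(0,\rho-|x|)$,
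\begin{equation}\label{eqn:conv}
\theta_i^{-2}\Theta_{V_i}(x_i,r_i)\to\frac1{2\omega_n}W_{v,\chi}(x,r).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
By \cite[Theorem 1.2]{KrWe}, either $v\equiv0$ or $\chi=1_{\{v>0\}}$. The smooth minimizers of \cite[Theorem 1.1]{CEL2} have $\lambda=0$, $\rho=1$ and $v\not\equiv0$, so that theorem is a special case of (iii). Note that \eqref{eqn:conv-hyp} is a bound of order one. The bound $\Theta_{V_i}(0,s)=O(\theta_i^2)$ is part of the conclusion. At points of $\del M_i$ the error in \eqref{eqn:rate} is $O(\theta_i^2)$ uniformly in the scale, and half-planes attain this order.
\end{remark}

\begin{remark}
The example \eqref{eqn:vee} has $\lambda=0$ and violates (i), so creases must be excluded. For $n\ge2$ the constant $1$ in \eqref{eqn:conv-hyp} is optimal. Indeed, cut a catenoid with axis $e_1$ by the horizontal plane below its neck which it meets at angle $\theta$, and let $\Omega$ be the region above the plane containing the axis. This is a smooth stationary set with $\Theta_V\le1$ at all boundary points and scales. After shrinking, it fails to be a graph in an arbitrarily small ball.
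\end{remark}

The main application is a regularity theorem for arbitrary stationary sets. It makes no assumption about creases.

\begin{theorem}[angle-independent regularity]\label{thm:reg}
There are $\eps(n),C(n)>0$ with the following property. Let $\theta\in(0,\pi)$, let $\Omega$ be stationary for $\cA^\theta$ in $B_1$, and suppose that $0\in\del M$ and
\begin{equation}\label{eqn:reg-hyp}
E(0,1)\le\eps\sin^2\theta .
\end{equation}
Then $M\cap B_{1/2}$ is a smooth connected hypersurface with boundary, meeting $\R^n$ at angle $\theta$, and its second fundamental form satisfies
\begin{equation}\label{eqn:reg-concl}
\sup_{M\cap B_{1/2}}|A_M|\le C\,E(0,1)^{1/2}\le C\sqrt\eps\,\sin\theta .
\end{equation}
\end{theorem}

\begin{remark}
The estimate $|A_M|\le C\sin\theta$ is proved in \cite[Theorem 1.2]{CEL2} for smooth minimizers, under a density hypothesis which implies \eqref{eqn:reg-hyp} when $0\in\del M$. The exponent $1/2$ in \eqref{eqn:reg-concl} cannot be increased when $n\geq2$, as one sees by dilating a smooth example with $A_M(0)\ne0$, for which $E(0,r)=O(r^2)$.
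\end{remark}

For surfaces in $\R^3$ and $\theta\le\pi/2$, any density below twice that of the half-plane suffices.

\begin{theorem}[sharp threshold in $\R^3$]\label{thm:sharp}
Let $n=2$ and $\delta\in(0,1)$. There are $r(\delta),C(\delta)>0$ such that if $\theta\in(0,\pi)$, $\Omega$ is stationary for $\cA^\theta$ in $B_1$, $0\in\del M$ and
\[
E(0,1)\le(1-\delta)(1-|\cos\theta|)/2,
\]
then $M\cap B_r$ is smooth and connected, and $|A_M|\le C\sin\theta$ there.
\end{theorem}

This fails for $\delta=0$ at every angle. For $\theta\le\pi/2$, the region under a catenoidal end which leaves $\R^2$ at angle $\theta$ has $E(0,\infty)=(1-\cos\theta)/2$, and shrinking it makes the curvature arbitrarily large.

\begin{cor}[rigidity of entire solutions]
Let $\Omega$ be stationary for $\cA^\theta$ in $\R^{n+1}$, with $0\in\del M$. If $E(0,\infty)\le\eps(n)\sin^2\theta$, or if $n=2$ and $E(0,\infty)<(1-|\cos\theta|)/2$, then $M$ is a half-hyperplane.
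\end{cor}

\begin{proof}
Apply Theorem \ref{thm:reg} or \ref{thm:sharp} in $B_R$ and let $R\to\infty$. This shows that $M$ is smooth, connected and totally geodesic.
\end{proof}

\begin{cor}
In Theorem \ref{thm:conv}(iii), suppose that $x\in\del\{v>0\}\cap B^n_\rho$ and $W_{v,\chi}(x,0+)=\omega_n/2$. Then for large $i$ the $M_i$ are smooth in a fixed neighborhood of $x$, and $\theta_i^{-1}|A_{M_i}|$ is uniformly bounded there.
\end{cor}

\begin{proof}
Take $x_i\in\del M_i$ with $x_i\to x$. For a small fixed $r$, \eqref{eqn:conv} gives $E_i(x_i,r)\le\eps\sin^2\theta_i$ for large $i$. Apply Theorem \ref{thm:reg} in $B_r(x_i)$.
\end{proof}

For a fixed angle, boundary regularity of minimizers is due to Taylor \cite{Taylor} and De Philippis--Maggi \cite{DeMa}. Allard-type theorems for capillary varifolds were proved by De Masi--Edelen--Gasparetto--Li \cite{DEGL} and by Wang \cite{Wang}. Wang also obtains regularity at points where the interface has density close to $1/2$, when $n=2$ or $\theta$ is close to $\pi/2$. These two papers allow more general varifolds, metrics and mean curvatures than we do, but their constants depend on the angle. Under stability hypotheses, Wang--Zhang \cite{WaZh} developed a regularity theory, and Eichmair--Koerber \cite{EiKo} proved curvature estimates of order $\sin\theta$ for smooth surfaces in $\R^3$ as the angle degenerates. For Lipschitz bounds on stationary solutions of the limit problem, see \cite{DHN,Restrepo}.

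Our proofs use two ideas of Allard (Lemmas \ref{lem:const} and \ref{lem:wedge}), the classical barrier proof of the Lipschitz bound for the Bernoulli problem (cf.\ \cite{AlCa}), and De Silva's improvement of flatness \cite{DeSilva}, which was adapted to capillary varifolds in \cite{DEGL}. The division into small and large angles follows \cite{CEL2}. The two main new steps are the proof of graphicality without comparison surfaces, and Lemma \ref{lem:move}, which moves a density bound from one center to another with an error small compared to $\theta^2$.

\section{Proof of Main Theorems}

Passing to complements, we assume from now on that $\theta\le\pi/2$. Let $\pi(x_1,y)=y$. In polar coordinates $(x_{n+1},x_1)=\varrho(\cos\vartheta,\sin\vartheta)$, let $P_\alpha$ be the closed half-hyperplane $\{\vartheta=\alpha\}$, and put $\R^{n-1}=\{\varrho=0\}$. We use freely Allard's compactness and regularity theorems and the constancy theorem \cite{Allard72,Simon}. We also use the maximum principle: the support of a stationary varifold cannot touch the graph of a strict subsolution of the minimal surface equation from above \cite{SoWh}.

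Write $[M]$ for $[\del^*\Omega\cap\R^{n+1}_+]$, let $Z=\R^n\setminus\del^*\Omega$ be the dry region, and set
\[
T=V+\cos\theta\,[\R^n]=[M]+\cos\theta\,[Z],\qquad\text{so that}\quad\Theta_T=\Theta_V+\cos\theta .
\]
In any open set disjoint from $\del M$, the varifold $[M]$ is stationary and integral, and $1_Z$ is locally constant. Modifying $\Omega$ on a null set, we take it to be a union of components of $(B_1\cap\R^{n+1}_+)\setminus M$. Wherever $M$ is smooth, $\Omega$ lies on exactly one side of it.

The varifold $T$ is nonnegative and \emph{free-boundary}, meaning stationary for vector fields tangent to $\R^n$. Its double across $\R^n$ is therefore stationary. For $z\in\R^n$ we have
\begin{equation}\label{eqn:mono}
\Theta_T(z,r)-\Theta_T(z)=\frac1{\omega_n}\int_{B_r(z)}\frac{|(x-z)^\perp|^2}{|x-z|^{n+2}}\,dT,
\end{equation}
where $\Theta_T(z)=\Theta_T(z,0+)$ is upper semicontinuous in $(T,z)$.

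A \emph{limit with angle $\theta\in[0,\pi/2]$} is a varifold limit of such $T_i$ with $\theta_i\to\theta$. A limit is free-boundary, and is integral in $\R^{n+1}_+$. Its part on $\R^n$ is $m[\R^n]$ for a locally bounded function $m$, by \eqref{eqn:mono} and by testing with $\phi\,\tau\tanh(x_1/\tau)e_1$ as $\tau\to0$. By a diagonal argument, its tangent cones at points of $\R^n$ are again limits with angle $\theta$.

If $\Theta_T(0,\cdot)$ is constant, the limit $T$ is a cone $\bC$. As usual, $\Theta_\bC(z,r)\le\Theta_\bC(0)$ for $z\in\R^n$, and the \emph{spine} $\{z\in\R^n:\Theta_\bC(z)=\Theta_\bC(0)\}$ is a subspace along which $\bC$ is invariant. If the spine is $\R^n$, then $\bC$ is a multiple of $[\R^n]$. If it contains $\R^{n-1}$, then
\begin{equation}\label{eqn:book}
\bC=m_+[P_0]+m_-[P_\pi]+\sum_{j=1}^k[P_{\alpha_j}],\qquad m_-=m_++\sum_{j=1}^k\cos\alpha_j,
\end{equation}
with $m_\pm\ge0$, $\alpha_j\in(0,\pi)$ and $2\Theta_\bC(0)=k+m_++m_-$. We also note:
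\begin{equation}\label{eqn:thin}
\begin{gathered}
\text{a free-boundary cone whose support meets $\R^n$}\\
\text{only inside a subspace of dimension $\le n-2$ is zero.}
\end{gathered}
\end{equation}
Indeed, the $\tau$-neighborhood of the subspace locally has mass $O(\tau^2)$, so a cutoff shows that the cone is stationary in $\R^{n+1}$. Testing with $\phi(|x|)e_1$ then shows that it is supported in $\R^n$.

The first lemma is a form of Allard's strong constancy lemma \cite{Allard86}.

\begin{lemma}\label{lem:const}
Let $g_i$ be bounded in $L^1(B^n_1)$ and tend to $0$ as distributions. Suppose that $Dg_i=\dive X_i$ for matrix-valued measures $X_i$ whose total variation tends to $0$. Then $g_i\to0$ locally in measure.
\end{lemma}

\begin{proof}
After mollifying at a sufficiently fine scale, we may assume that $g_i$ and $X_i$ are smooth. For a cutoff $\phi$ we have $D(\phi g_i)=\dive(\phi X_i)+b_i$, where $b_i=g_iD\phi-X_iD\phi$. If $\Gamma$ is the fundamental solution of the Laplacian, then
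\[
\phi g_i=\sum_{j,k}D_{jk}\Gamma*(\phi X_i^{jk})+\sum_jD_j\Gamma*b_i^j .
\]
The first sum tends to $0$ in measure by the weak $(1,1)$ Calder\'on--Zygmund inequality. The second is precompact in $L^1_{loc}$, because $D\Gamma\in L^1_{loc}$, and it tends to $0$ as a distribution.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $T=\lim T_i$ be a limit in $B_1$ with angle $\theta\in[0,\pi/2]$.
\begin{enumerate}
\item[(a)] If $T=m[\R^n]$ with $m$ constant, then $m$ or $m-\cos\theta$ is a nonnegative integer. If $m=\cos\theta>0$, then $\Omega_i\to\emptyset$ in $L^1_{loc}$.
\item[(b)] If $\cos\theta>0$ and $\alpha\in(0,\pi)$, then $T\ne\cos\theta\,[\R^n]+[P_\alpha]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By interior monotonicity, $M_i$ eventually leaves every compact subset of $B_1\cap\R^{n+1}_+$. We work in the cylinder $[0,1/2)\times B^n_{1/2}$. Let $N_i(y)$ be the number of points of $\del^*\Omega_i$ in $(0,1/2)\times\{y\}$, and put $f_i=N_i+\cos\theta_i1_{Z_i}$. Let $\nu$ denote the unit normal. The area formula gives $\int f_i\phi\,dy=\int|\nu_1|\phi(y)\,dT_i$, so $f_i\to m$ as distributions. For $j\ge2$, stationarity with respect to $\phi(y)e_j$ gives
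\[
\int f_iD_j\phi\,dy=\int(|\nu_1|-1)D_j\phi+\nu_j\,\nu\cdot D\phi\;dT_i .
\]
The coefficients of $D\phi$ on the right are $O(1-\nu_1^2)$, and $\int(1-\nu_1^2)\,dT_i\to0$. By Lemma \ref{lem:const}, $f_i\to m$ locally in measure. This proves the first claim.

If $m=\cos\theta>0$, it follows that for large $i$ we have $N_i+1_{Z_i}=1$ on a set of positive measure. For almost every $y$ in this set, the vertical slice of $\Omega_i$ either starts outside $\Omega_i$ and has no jump, or starts inside and has exactly one jump \cite[Theorem 3.108]{AFP}. In both cases it ends outside $\Omega_i$. Since $1_{\Omega_i}$ is locally constant off $M_i$, the second claim follows.

(b) Otherwise, (a) applied near $\pm e_{n+1}/2$ shows that $\Omega_i\to\emptyset$ on both sides of $P_\alpha$. But by Allard's theorem $M_i$ converges smoothly, as a single sheet, near an interior point of $P_\alpha$, and $\Omega_i$ lies on one side of this sheet.
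\end{proof}

The next lemma is essentially \cite[Lemma 5.1]{Allard75}.

\begin{lemma}\label{lem:wedge}
If a limit cone $\bC$ has no mass in a wedge $\{\alpha<\vartheta<\beta\}$, where $0\le\alpha<\beta\le\pi$, then it has the form \eqref{eqn:book}.
\end{lemma}

\begin{proof}
Choose a smooth $2\pi$-periodic $f$ with $f'>0$ outside $(\alpha,\beta)+2\pi\mathbb Z$, and let $Y=\varrho^2D\vartheta$ be the rotation field. The field $\phi(|x|)f(\vartheta)Y$ is Lipschitz, and is smooth away from the null set $\R^{n-1}$, on which it vanishes. It is therefore admissible for the double $\hat\bC$. Since $Y$ is Killing, $x\cdot Y=0$ and $x^\perp=0$, we obtain $\int\phi f'\varrho^2|\nabla\vartheta|^2\,d\hat\bC=0$, where $\nabla$ is the tangential gradient. Thus $Y$ is normal to $\bC$ almost everywhere. So $\R^{n-1}$ is tangent almost everywhere, and $\bC$ is invariant along it.
\end{proof}

The following three lemmas have close counterparts in \cite{DEGL}; see also \cite[Lemma 2.1]{CEL2}. We give direct proofs in our setting.

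\begin{lemma}\label{lem:cone}
Let $\bC=\lim T_i$ in $B_1$ be a limit cone with angle $\theta>0$ and $\Theta_\bC(0)<1$, which is not a multiple of $[\R^n]$. Suppose that all limit points of $\del M_i$ in $B_1$ lie in its spine $L$. Then, after a horizontal orthogonal transformation and along a subsequence, $\bC=[P_\theta]+\cos\theta\,[P_\pi]$, $M_i\to P_\theta$ locally in Hausdorff distance, and $\Omega_i\to\{0<\vartheta<\theta\}$ in $L^1_{loc}$.
\end{lemma}

\begin{proof}
In $B_1\setminus L$ the $[M_i]$ subconverge, together with their supports, to a stationary integral varifold $N\le\bC$. Since $\Theta_\bC<1$ on $\R^n$, the support of $N$ misses $\R^n\setminus L$. Hence $\bC=N+m[\R^n]$, where $m\in\{0,\cos\theta\}$ is constant on each component of $B^n_1\setminus L$. If $\dim L\le n-2$, then $m$ is constant and $N=0$ by \eqref{eqn:thin}, which is excluded. So $\dim L=n-1$, and we may assume \eqref{eqn:book}. The density bound gives $k\le1$, while $k=0$ would give $m_+=m_-$. Thus $k=1$. By Allard's theorem $\Omega_i$ subconverges to one of the two wedges bounded by $P_{\alpha_1}$, say $\{0<\vartheta<\alpha_1\}$. Then $m_+=0$ and $m_-=\cos\theta$, so $\alpha_1=\theta$.
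\end{proof}

\begin{lemma}\label{lem:density}
If $\Omega$ is stationary and $x\in\del M$, then $\Theta_T(x)\ge(1+\cos\theta)/2$. Equivalently, $E(x,\cdot)\ge0$.
\end{lemma}

\begin{proof}
Fix $\theta$, and let $\mu$ be the infimum of $\Theta_T(x)$ over all stationary sets and all $x\in\del M$. The half-plane shows that $\mu<1$. Take a minimizing sequence $\Omega_i,x_i$. Choose $p_i\in M_i\setminus\del M_i$, let $z_i\in\del M_i$ be a nearest point to $p_i$, and put $d_i=|p_i-z_i|$. If $p_i$ is close enough to $x_i$, monotonicity gives $\Theta_{T_i}(z_i,4d_i)\le\Theta_{T_i}(x_i)+1/i$.

Rescale $B_{4d_i}(z_i)$ to $B_1$ and pass to a limit $\bC$. Then $\Theta_\bC(0,\cdot)\equiv\mu$, so $\bC$ is a cone. Limit points of $\del M_i$ have density at least $\mu$, so they lie in the spine. The rescaled $[M_i]$ is stationary in $B_{1/4}(p_i)$, so $\bC$ has density at least $1$ at $\lim p_i$. Hence $\bC\ne\mu[\R^n]$, and Lemma \ref{lem:cone} gives $\mu=(1+\cos\theta)/2$.
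\end{proof}

\begin{lemma}\label{lem:crease}
Let $\Omega$ be stationary and $x\in\del M$.
\begin{enumerate}
\item[(a)] If $x$ is a crease, then $\Theta_T(x)\ge1$. Smooth stationary sets and minimizers have no creases.
\item[(b)] The point $x$ is not on the edge of any cap of angle greater than $\pi-\theta$ which is disjoint from $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x$ is on the edge of a cap of either kind. By Lemma \ref{lem:wedge}, a tangent cone of $T$ at $x$ has the form \eqref{eqn:book} after a horizontal orthogonal transformation.

In (a) we may assume that $m_+=0$ and $\alpha_j>\theta$ for all $j$. Then $2\Theta_T(x)=\sum_j(1+\cos\alpha_j)$, and Lemma \ref{lem:density} forces $k\ge2$. So $\Theta_T(x)\ge k/2\ge1$. At a smooth point $k=1$. If $\Omega$ is a minimizer, its blow-ups are minimizers and the interfaces converge as varifolds \cite[Theorem 2.9]{DeMa}. We would then get a minimizer in $\R^2_+$ whose interface consists of at least two rays. Cutting the corner between two adjacent rays lowers its energy, so this is impossible.

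In (b) we may assume that $m_-=\cos\theta$ and $\alpha_j<\theta$ for all $j$. The balancing condition in \eqref{eqn:book} forces $k=0$ and $m_+=\cos\theta$. Then $\Theta_T(x)=\cos\theta$, contradicting Lemma \ref{lem:density}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Lemma \ref{lem:density} gives $\lambda\ge0$. Let $T$ be any subsequential limit of the $T_i$, so that $\|T\|(B_1)\le(1+\lambda)\omega_n$. Once $2\cos\theta_i\ge1$, the double of $T_i$ has density at least $1$ on its support. Hence $K_i=\spt T_i$ converges to $K=\spt T$ locally in Hausdorff distance, and $0\in K$.

If an open ball meets $\R^n$ and misses $K_i$, then its base is wet. So its cap lies in $\Omega_i$, and any point of $K_i$ on the edge belongs to $\del M_i$. The absence of creases therefore implies:
\begin{equation}\label{eqn:touch}
\begin{gathered}
\text{a smooth domain disjoint from $K_i$ cannot touch $K_i$ at a point}\\
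\text{of $\R^n$ where its interior contact angle lies in $(\theta_i,\pi)$.}
\end{gathered}
\end{equation}

\textbf{Step 1: $T\ge[\R^n]$.} Suppose that $B^n_1\not\subset K$. Since $0\in K$, there are $a\in\R^n$ and $0<R_0<R_1<1-|a|$ such that $K$ misses $\overline{B^n_{R_0}(a)}$ but meets $B^n_{R_1}(a)$. For $R\in[R_0,R_1]$ put
\begin{gather*}
\psi_R(y)=\kappa\big(\max\{|y-a|,R_0\}^{-n}-R^{-n}\big),\\
Q_R=\{|y-a|\le R,\ 0\le x_1\le\psi_R(y)\}.
\end{gather*}
Fix $\kappa>0$ so small that $Q_{R_1}\subset B_1$, that $K$ misses $Q_{R_1}\cap\{|y-a|\le R_0\}$, and that $\psi_R$ is a strict subsolution of the minimal surface equation on $R_0<|y-a|\le R_1$. The last is possible because $\Delta|y|^{-n}>0$.

For large $i$ there is a least $R\in(R_0,R_1]$ for which $Q_R$ meets $K_i$. A contact point $p$ lies on the graph of $\psi_R$ over $R_0<|y-a|\le R$. The maximum principle rules out $p_1>0$. If $p_1=0$, the slope of $\psi_R$ at $p$ is at least $n\kappa>\tan\theta_i$, contradicting \eqref{eqn:touch}. So $B^n_1\subset K$.

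Let $z\in B^n_1$. If $z$ is a limit point of the $\del M_i$, then $\Theta_T(z)\ge1$ by Lemma \ref{lem:density}. Otherwise $T$ is stationary and integral near $z$, and again $\Theta_T(z)\ge1$. Thus $T'=T-[\R^n]$ is a nonnegative free-boundary varifold, and $\|T'\|(B_1)\le\lambda\omega_n$.

\textbf{Step 2: $T'=0$ in $B_\rho$.} At almost every $z\in B^n_1$ the tangent cone of $T$ is $\Theta_T(z)[\R^n]$. So $T'$ is integral, by Lemma \ref{lem:parity}(a). We claim that $\Theta_{T'}\ge1$ on $\spt T'\cap\R^n$.

If not, take a tangent cone at a point where this fails. Continue to take tangent cones at points of the support which lie in $\R^n$ but not in the spine. This enlarges the spine each time, so we arrive at a nonzero integral cone $\bC'$ with $\Theta_{\bC'}(0)<1$ whose support meets $\R^n$ exactly in its spine $L$. Moreover, $[\R^n]+\bC'$ is a limit with angle $0$. Integrality excludes $L=\R^n$, and \eqref{eqn:thin} excludes $\dim L\le n-2$. So $\bC'$ is a single half-hyperplane with multiplicity one. This contradicts Lemma \ref{lem:parity}(b) and proves the claim.

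Put $\sigma=1-\lambda^{1/n}$. By the claim and monotonicity, each $z\in\spt T'\cap\R^n$ satisfies $(1-|z|)^n\le\lambda$, that is, $|z|\ge\sigma$. So $T'$ is stationary in $B_\sigma$, where its mass is at most $\lambda\omega_n\sigma^n$. Each $p\in\spt T'\cap B_\sigma$ therefore satisfies $(\sigma-|p|)^n\le\lambda\sigma^n$, that is, $|p|\ge\sigma^2=\rho$.

We have shown that the full sequence $T_i$ converges to $[\R^n]$ in $B_\rho$. Now let $z_i\in\del M_i$ stay in a compact subset of $B_\rho$, and let $r_i\to0$. Monotonicity gives $\limsup_i\Theta_{V_i}(z_i,Rr_i)\le0$ for every $R$. Applying what we have proved to the rescaled sets, with $\lambda=0$, we get
\begin{equation}\label{eqn:allscales}
r_i^{-1}(T_i-z_i)\to[\R^n]\quad\text{in }\R^{n+1}.
\end{equation}

\textbf{Step 3: graphicality.} Put $s'=(s+\rho)/2$ and $s''=(s'+\rho)/2$. For $p\in M_i\cap B_{s''}$ with $p_1>0$, let $d=\min\{d(p,\del M_i),(\rho-s'')/2\}$. We claim that for large $i$ and all such $p$, we have $p_1\le d/4$, and $K_i\cap B_{d/2}(p)$ is a smooth graph over a domain in $\R^n$ with slope at most $1$.

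It suffices to check this along a subsequence of any sequence $p_i$. Use Step 2 if $d_i$ is bounded below, and use \eqref{eqn:allscales} at a nearest point of $\del M_i$ if $d_i\to0$. In both cases $p_{i,1}/d_i\to0$ and $d_i^{-1}(T_i-p_i)\to[\R^n]$ in $B_1$. In $B_{d_i}(p_i)$ the varifold $[M_i]$ is stationary, with mass ratios at least $1$ about $p_i$, and $1_{Z_i}$ is constant. So $1_{Z_i}=0$ there, and Allard's theorem proves the claim.

The claim shows that $\pi$ is injective on $K_i\cap B_{s''}$. For large $i$ the set $G=\pi(K_i\cap B_{s''})\cap B^n_{s'}$ is closed in $B^n_{s'}$, and it contains $0$. If $G\ne B^n_{s'}$, a small ball in $B^n_{s'}\setminus G$ touches $G$ at some point $z$. Points of $K_i\setminus\del M_i$ project to interior points of $G$, so $z\in\del M_i$. The vertical cylinder over the small ball then violates \eqref{eqn:touch}.

Thus, over $B^n_{s'}$, the set $K_i\cap B_{s''}$ is the graph of a function $u_i\ge0$. It is continuous because its graph is closed. In $\{u_i>0\}$ it solves the minimal surface equation with $|Du_i|\le1$, so it is $1$-Lipschitz. The region under the graph lies in $\Omega_i$, since its base is wet. The region above the graph is disjoint from $\Omega_i$, by Lemma \ref{lem:parity}(a). In particular $\del M_i=\del\{u_i>0\}$, and $Z_i=\{u_i=0\}$ up to a null set.

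\textbf{Step 4: the Lipschitz bound.} We drop the index $i$. In $\{u>0\}$ we have $a^{jk}D_{jk}u=0$, where the eigenvalues of $(a^{jk})$ lie in $[1/2,1]$. Put $d_0=(s'-s)/2$. Let $y\in B^n_s$ have $u(y)>0$, and let $d$ be its distance to $\{u=0\}$.

Suppose first that $d\le d_0$. By the Harnack inequality, $u\ge c(n)u(y)$ on $B^n_{d/2}(y)$. Since $|\cdot-y|^{-2n}$ is a subsolution, comparison gives
\[
u\ge c'(n)\,u(y)\big(d^{2n}|\cdot-y|^{-2n}-1\big)\quad\text{on }B^n_d(y)\setminus B^n_{d/2}(y).
\]
Applying \eqref{eqn:touch} at a zero of $u$ on $\del B^n_d(y)$ gives $2nc'u(y)/d\le\tan\theta$.

If $d>d_0$, follow the segment from $y$ to $0$ until the distance to $\{u=0\}$ first equals $d_0$. A Harnack chain gives $u(y)\le C\theta d_0$. In both cases the interior gradient estimate yields $|Du(y)|\le Cu(y)/\min\{d,d_0\}\le C\theta$. This proves (i).

\textbf{Step 5: the error estimate.} Put $\ell=C\theta_i(1+v_i(x)/r)$, and rescale $B_r(x)$ to $B_1$. Then $\theta$, $u$ and $|Du|$ are at most $\ell$ on $B^n_1$. We must show that
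\begin{equation}\label{eqn:expansion}
\|V\|(B_1)=\frac12\int_{B^n_1\cap\{u>0\}}(|Du|^2+\theta^2)\,dy-\frac12\int_{\del B^n_1}u^2\,d\sigma+O(\ell^4).
\end{equation}
If $\ell\ge1/4$, every term is $O(\ell^2)$ and there is nothing to prove. Otherwise let $U=\{y\in B^n_1:|y|^2+u(y)^2\ge1\}$, a subset of $\{u>0\}$. With $J=\sqrt{1+|Du|^2}$ we have exactly
\[
\|V\|(B_1)=\int_{B^n_1\cap\{u>0\}}(J-\cos\theta)\,dy-\int_UJ\,dy .
\]
The first integrand is $(|Du|^2+\theta^2)/2+O(\ell^4)$. The ray through $\xi\in\del B^n_1$ meets $U$ in an interval $[\tau,1)$, where $1-\tau^2=u(\tau\xi)^2$. Hence $1-\tau=O(\ell^2)$, and then $1-\tau=u(\xi)^2/2+O(\ell^4)$. Integrating in polar coordinates gives \eqref{eqn:expansion}, and so (ii).

\textbf{Step 6: passage to the limit.} Along a subsequence, $v_i\to v$ locally uniformly in $B^n_\rho$, and $\chi_i=1_{\{v_i>0\}}$ converges weak-$*$ to some $\chi$. The limit $v$ is harmonic where it is positive, and $\chi=1$ there. Test the equations for $v_i$ and $v$ with $\phi(v_i-t)_+$ and $\phi(v-t)_+$, and let $t\downarrow0$. Since $J_i\to1$ locally uniformly, we get
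\[
\int\phi\frac{|Dv_i|^2}{J_i}=-\int\frac{v_iDv_i\cdot D\phi}{J_i}\to-\int vDv\cdot D\phi=\int\phi|Dv|^2 .
\]
So $v_i\to v$ strongly in $W^{1,2}_{loc}$. Stationarity with respect to a horizontal field $X(y)$ reads
\[
\int\chi_i(J_i-\cos\theta_i)\dive X-J_i^{-1}Du_i\cdot DX\,Du_i\;dy=0 .
\]
Multiplying by $2\theta_i^{-2}$, we see that $(v_i,\chi_i)$ satisfies \eqref{eqn:inner} up to an error $O(\theta_i^2)\int|DX|$. Hence $(v,\chi)$ satisfies \eqref{eqn:inner}. Subtracting the two identities gives $D(\chi_i-\chi)=\dive X_i$ with $X_i\to0$ in $L^1_{loc}$. By Lemma \ref{lem:const}, $\chi_i\to\chi$ in $L^1_{loc}$. So $(v,\chi)$ is a variational solution, and \eqref{eqn:conv} follows from \eqref{eqn:rate}.

Finally, suppose that a ball about $z\in\del\{v>0\}$ misses $\del M_i$ for infinitely many $i$. Then $v$ is harmonic and nonnegative in that ball, with $v(z)=0$. So it vanishes there, a contradiction.
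\end{proof}

Theorem \ref{thm:reg} requires two more lemmas. The first uses coordinates in which the capillary problem does not degenerate as $\theta\to0$. For $\xi=(\xi_1,\xi')\in\R\times\R^{n-1}$ and a unit vector $e\in\R^n$, put
\[
\Phi(\xi,t)=(\xi_1\sin\theta,\ \xi',\ \xi_1\cos\theta+t),\qquad h_e(x)=x\cdot e-x_1\cot\theta .
\]
Write $h=h_{e_{n+1}}$ and $H_r=\{|\xi|\le r,\ \xi_1\ge0\}$. The map $\Phi(\cdot,0)$ is an isometry of $\{\xi_1\ge0\}$ onto $P_\theta$, and $h(\Phi(\xi,t))=t$. We say that $\Omega$ is \emph{$\eta$-flat} in $B_r(z)$ in direction $e$ if
\[
\{h_e(\cdot-z)>\eta r\}\subset\Omega\subset\{h_e(\cdot-z)>-\eta r\}\quad\text{in }B_r(z)\cap\R^{n+1}_+ .
\]

The hypersurface $\{\Phi(\xi,w(\xi))\}$, which we call the graph of $w$, has area element $F(Dw)$, where $F(p)^2=\sin^2\theta\,(1+|p'|^2)+(\cos\theta+p_1)^2$. Set
\[
G_\theta(p)=\frac{F(p)-\cos\theta\,(\cos\theta+p_1)}{\sin^2\theta}=\frac{1+|p'|^2+(\cos\theta+p_1)^2}{F(p)+\cos\theta\,(\cos\theta+p_1)} .
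\]
The second expression is smooth in $(\theta,p)\in[0,\pi/2]\times\{|p|\le1/2\}$, and $G_\theta(p)=1+|p|^2/2+O(|p|^3)$ uniformly in $\theta$. The graph is minimal with contact angle $\theta$ exactly when
\begin{equation}\label{eqn:pde}
\dive DG_\theta(Dw)=0\ \text{ in }\{\xi_1>0\},\qquad D_1G_\theta(Dw)=0\ \text{ on }\{\xi_1=0\}.
\end{equation}

\begin{lemma}\label{lem:flat}
There is $\eta_0(n)>0$ with the following property. Let $\Omega$ be stationary in $B_1$ with $0\in\del M$, and suppose that
\begin{equation}\label{eqn:flat-hyp}
E(z,r)\le\tfrac14\sin^2\theta\quad\text{whenever }z\in\del M,\ B_r(z)\subset B_1 .
\end{equation}
If $\Omega$ is $\eta$-flat in $B_1$ in direction $e_{n+1}$, with $\eta\le\eta_0$, then the part of $M$ over $H_{3/4}$ is the graph of a smooth solution $w$ of \eqref{eqn:pde}, and $\|w\|_{C^k(H_{3/4})}\le C(n,k)\eta$ for all $k$.
\end{lemma}

\begin{proof}
We follow the scheme of \cite{DeSilva}, checking that no constant depends on $\theta$. For $\xi\in H_{1-3\eta}$, flatness shows that $\{t:\Phi(\xi,t)\in M\}$ is a nonempty compact subset of $[-\eta,\eta]$. Its maximum $w^+(\xi)$ is upper semicontinuous, and its minimum $w^-(\xi)$ is lower semicontinuous. Points of $B_1\cap\R^{n+1}_+$ with $t>w^+(\xi)$ lie in $\Omega$, and those with $t\le w^-(\xi)$ do not.

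\textbf{Step 1: interior estimate.} We claim that if $\tau>0$ and $\eta\le\eta(n,\tau)$, then on $H_{1-\tau}\cap\{\xi_1\ge\tau\}$ the functions $w^\pm$ agree, are smooth, and have $C^2$ norm at most $C(n,\tau)\eta$.

The set $M$ lies within $\eta$ of $P_\theta$, and $\del M$ lies within $\eta$ of $\R^{n-1}$. Since $Z\supset B^n_1\cap\{x_{n+1}<-\eta\}$, \eqref{eqn:flat-hyp} bounds the mass of $[M]$ by $\frac34\omega_n+C\eta$. Take any sequence with $\eta\to0$ and $\theta\to\theta_\infty\in[0,\pi/2]$. By the constancy theorem, $[M]$ subconverges off $\R^{n-1}$ to an integer multiple of $[P_{\theta_\infty}]$. The multiple is positive because $M$ has a point over each $\xi$, and it is less than $2$ by the mass bound.

So Allard's theorem shows that, away from $\R^{n-1}\cup\del B_1$, $M$ is the normal graph of a function $f$ over $P_\theta$. As $|Dh|=1/\sin\theta$, we have $|f|\le\eta\sin\theta$, and Schauder estimates give $\|f\|_{C^2}\le C\eta\sin\theta$. The point of this normal graph over $\Phi(\bar\xi,0)$ has coordinates $t=f(\bar\xi)/\sin\theta$ and $\xi=\bar\xi-(f(\bar\xi)\cot\theta,0)$. The claim follows.

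\textbf{Step 2: viscosity inequalities.} Let $\varphi$ be smooth with $|D\varphi|\le1/2$, and suppose that it touches $w^-$ from below at $\xi$. We claim that at $\xi$
\begin{equation}\label{eqn:visc}
\Delta\varphi\le C|D\varphi||D^2\varphi|\ \text{ if }\xi_1>0,\qquad D_1\varphi\le|D\varphi|^2\ \text{ if }\xi_1=0,
\end{equation}
and that $-\varphi$ satisfies \eqref{eqn:visc} if $\varphi$ touches $w^+$ from above.

The interior inequalities follow from the maximum principle and the expansion of $G_\theta$. At the boundary, the region $\{t>\varphi(\xi)\}$ has contact angle $\beta$ given by
\[
\cot\beta=\frac{\cos\theta+D_1\varphi}{\sin\theta\sqrt{1+|D_{\xi'}\varphi|^2}} .
\]
If $\varphi$ touches $w^-$ from below, Lemma \ref{lem:crease}(b) gives $\beta\ge\theta$. By \eqref{eqn:flat-hyp} we have $\Theta_T<1$ on $\del M$, so there are no creases. Hence $\beta\le\theta$ if $\varphi$ touches $w^+$ from above. This gives the boundary inequalities.

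\textbf{Step 3: decay of oscillation.} Suppose that $\{h>b\}\subset\Omega\subset\{h>a\}$ in $B_1\cap\R^{n+1}_+$, where $\eta=b-a$ is small. We claim that in $B_{1/20}$ one can either raise $a$ or lower $b$ by $\gamma\eta$, where $\gamma=\gamma(n)>0$.

Let $\bar\xi=(1/5,0)$, and suppose that $w^\pm(\bar\xi)\ge(a+b)/2$; the other case is symmetric. By Step 1 and the Harnack inequality, $w^--a\ge\gamma_1\eta$ where $|\xi-\bar\xi|\le1/20$. Let $g$ be the multiple of $|\xi-\bar\xi|^{-n}-2^n$ which equals $\gamma_1$ when $|\xi-\bar\xi|=1/20$. On $\{1/20\le|\xi-\bar\xi|\le1/2,\ \xi_1\ge0\}$ we have $\Delta g\ge c(n)>0$, and also $D_1g\ge c(n)$ where $\xi_1=0$. The function $w^--a-\eta g$ is nonnegative on the two spheres. For small $\eta$, \eqref{eqn:visc} shows that it has no negative minimum elsewhere in this set. Hence $w^-\ge a+\gamma\eta$ on $H_{1/10}$, which proves the claim.

\textbf{Step 4: improvement of flatness.} We claim that there is $\kappa(n)\in(0,1/4)$ such that, for small $\eta$, the set $\Omega$ is $\eta/2$-flat in $B_\kappa$ in a direction $e$ with $|e-e_{n+1}|\le C\eta$.

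Consider any sequence of sets and angles with $\eta_i\to0$. Iterate Step 3 at $z\in\del M_i\cap B_{3/4}$. This shows that the oscillation of $h$ on $M_i\cap B_r(z)$ is at most $C\eta_ir^\alpha$ for $C\eta_i\le r\le1/4$, where $\alpha=\alpha(n)>0$. Together with Step 1 and the Arzel\`a--Ascoli argument, this implies that $w_i^\pm/\eta_i$ subconverge uniformly on $H_{1/2}$ to a single continuous function $w_\infty$, with $|w_\infty|\le1$ and $w_\infty(0)=0$.

By \eqref{eqn:visc}, $w_\infty$ is harmonic with zero Neumann data in the viscosity sense, so its even reflection is harmonic. Thus $|w_\infty-q\cdot\xi'|\le C|\xi|^2$ for some $q\in\R^{n-1}$ with $|q|\le C$. For $\kappa(n)$ small and $i$ large, we get $|w_i^\pm-\eta_iq\cdot\xi'|\le\eta_i\kappa/4$ on $H_{2\kappa}$. Let $e$ be the unit vector along $e_{n+1}-\eta_iq$. Then $h_e(x)=h(x)-\eta_iq\cdot x+O(\eta_i^2|x|)$, and the claim follows.

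\textbf{Step 5: conclusion.} Iterate Step 4 at each $z\in\del M\cap B_{9/10}$. For some $\alpha(n)\in(0,1)$ we obtain directions $e_z$ with $|e_z-e_{n+1}|\le C\eta$, such that $\Omega$ is $C\eta r^\alpha$-flat in $B_r(z)$ in direction $e_z$ for all $r\le1/10$. Comparing two such balls gives $|e_z-e_{z'}|\le C\eta|z-z'|^\alpha$.

Let $\xi\in H_{7/8}$ with $\xi_1<1/40$. Take points $x=\Phi(\xi,t)$ and $z=\Phi((0,\xi'),t_0)$ of $M$. Flatness at $z$ gives $|t-t_0|\le C\eta|x-z|$, and hence $|t-t_0|\le C\eta\xi_1$. So $w^+=w^-=:w$ at $\xi$: this is immediate if $\xi_1=0$, and otherwise follows from Step 1 in $B_{2\xi_1}(z)$.

A horizontal rotation $O$ acts on $(\xi,t)$ by a linear map within $C|O-\mathrm{Id}|$ of the identity, uniformly in $\theta$. So Step 1 in $B_{2\xi_1}(z)$, now in direction $e_z$, gives
\[
|Dw(\xi)-a_z|+\xi_1|D^2w(\xi)|\le C\eta\,\xi_1^\alpha,
\]
where $a_z$ is the gradient of the linear function with graph $\{h_{e_z}=0\}$. Therefore $\|w\|_{C^{1,\alpha}(H_{7/8})}\le C\eta$, and $Dw=a_z$ at the boundary. Since $\{h_{e_z}=0\}$ has contact angle $\theta$, the function $w$ solves \eqref{eqn:pde}. Schauder estimates for this conormal problem give the higher bounds.
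\end{proof}

Comparing nested balls moves a density bound from $0$ to $z$ with an error of order $|z|/r$, which is too large when $\theta$ is small. The next lemma gains a factor $\theta^2$.

\begin{lemma}\label{lem:move}
Let $\Omega$ be stationary in $B_R$, $R>1$, with $0\in\del M$ and $E(0,R)\le\theta^2$. Suppose that $M\cap B_{1/2}\subset\{x_1\le\Lambda\theta\}$, and let $z\in\R^n$ with $|z|=1$.
\begin{enumerate}
\item[(a)] If $R\le2$ and $r=(R-1)/2$, then
\[
\Theta_V(z)\le\Theta_V(z/2,r/2)+C(n,\Lambda,R)\,\theta\,E(0,R)^{1/2}.
\]
\item[(b)] If $R\ge4$, then $\Theta_V(z)\le\Theta_V(0,R)+C(n,\Lambda)\,\theta^2R^{-1}\log^2R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqn:mono} and Lemma \ref{lem:density},
\begin{equation}\label{eqn:radial}
\tau^{-n-2}\int_{B_\tau}|x^\perp|^2\,dT\le\omega_nE(0,R)\le\omega_n\theta^2\quad\text{for }\tau\le R .
\end{equation}
Fix $\sigma\in(0,1)$. Let $0\le\phi\le1$ be a smooth function supported in $(-\infty,1)$ and equal to $1$ on $[0,\sigma]$. Put $f(x)=x_1^2\phi(|x|^2)$ and $I(\tau)=\tau^{-n}\int f(x/\tau)\,dT$. Testing with $f(x/\tau)x$ gives
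\[
I'(\tau)=-\tau^{-n-2}\int Df(x/\tau)\cdot x^\perp\,dT .
\]
By \eqref{eqn:radial} and the Cauchy--Schwarz inequality, $\tau|I'|\le C\theta I^{1/2}+C\theta^2$. Since $I(1/2)\le C\theta^2$, integration gives $I(R)\le C\theta^2\log^2(2R)$. Testing with $\psi^2x_1e_1$ gives $\int\psi^2|\nabla x_1|^2\,dT\le4\int x_1^2|D\psi|^2\,dT$. As $z$ is a horizontal unit vector, $|z^\perp|\le|\nabla x_1|$. Therefore
\begin{equation}\label{eqn:tilt}
R^{-n}\int_{B_{\sigma R}}|z^\perp|^2\,dT\le C(n,\Lambda,\sigma)\,\theta^2\log^2(2R).
\end{equation}

As in \cite{CEL2}, we now smooth the density. Let $\zeta$ be smooth, nonincreasing and supported in $(-\infty,1)$, with $\int_{\R^n}\zeta(|y|^2)\,dy=1$. For $a\in\R^n$ put $\Theta^\zeta(a,b)=b^{-n}\int\zeta(|x-a|^2/b^2)\,dT$. This is an average of the ratios $\Theta_T(a,t)$ over $t\le b$, so $\Theta_T(a)\le\Theta^\zeta(a,b)\le\Theta_T(a,b)$. Along a path $(a(t),b(t))$, stationarity with respect to $\zeta\dot a$ and $\zeta\,(x-a)$ removes the tangential terms from the derivative, leaving
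\[
\frac d{dt}\Theta^\zeta(a,b)=-\frac2{b^{n+2}}\int\zeta'\Big(\frac{|x-a|^2}{b^2}\Big)\,(x-a)^\perp\cdot\Big(\dot a+\frac{\dot b}b(x-a)\Big)^\perp dT .
\]

For (a), take $(a,b)=(tz,tr)$ with $t\in[1/2,1]$. The last factor is $x^\perp/t$. By \eqref{eqn:radial} and \eqref{eqn:tilt} with $\sigma=(1+r)/R$, the derivative is at most $C\theta E(0,R)^{1/2}$ in absolute value. For (b), take $(a,b)=(tz,R/4)$ with $t\in[0,1]$, and $\sigma=1/2$. The last factor is $z^\perp$, and the derivative is at most $C\theta^2R^{-1}\log^2R$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Fix a small $\eta=\eta(n)\le\eta_0$. We first show that, for $\eps(n)$ small, the hypotheses of Lemma \ref{lem:flat} hold with $B_{7/8}$ in place of $B_1$, in some direction. It suffices to verify them along a subsequence of any sequence $\Omega_i$ with $0\in\del M_i$ and $E_i(0,1)=o(\sin^2\theta_i)$. We may assume that $\theta_i\to\theta$.

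\textbf{Case 1: $\theta=0$.} Suppose for the moment that there are no creases in $B_1$. Theorem \ref{thm:conv} applies with $\rho=1$. By Lemma \ref{lem:density}, the limit satisfies
\[
W_{v,\chi}(0,\cdot)\equiv\omega_n/2,\qquad W_{v,\chi}(z,\cdot)\ge\omega_n/2\ \text{ at each limit point $z$ of the }\del M_i .
\]
So $v$ is $1$-homogeneous. Integration by parts then gives $W_{v,\chi}(0,r)=r^{-n}\int_{B^n_r}\chi$, so $\chi$ has mean $1/2$ on every $B^n_r$. By \eqref{eqn:inner}, each dilate of $\chi$ differs from $\chi$ by a constant, which must be zero. We may thus extend $(v,\chi)$ homogeneously to $\R^n$. Also $v\not\equiv0$, since otherwise \eqref{eqn:inner} would make $\chi$ constant. Monotonicity gives
\begin{equation}\label{eqn:weiss-upper}
W_{v,\chi}(z,r)\le W_{v,\chi}(z,\infty)=\omega_n/2\quad\text{for all }z\in\R^n,\ r>0 .
\end{equation}

Hence $v$ is homogeneous about every $z\in\del\{v>0\}$. So $\del\{v>0\}$ lies in the proper subspace $L$ of directions along which $v$ is invariant. Then $\{v>0\}$ is a union of components of $\R^n\setminus L$ with density at most $1/2$, so it is a half-space. By \eqref{eqn:inner}, $v=(y\cdot e)_+$ for a unit vector $e$, and $\chi=1_{\{v>0\}}$. No point with $z\cdot e<0$ is a limit point of the $\del M_i$, because $W_{v,\chi}(z,r)=0$ for small $r$. So on each compact subset of $B_1^n\cap\{y\cdot e<0\}$, the functions $u_i$ vanish for large $i$. Together with $u_i\cot\theta_i\to v$, this gives $\eta$-flatness in any fixed smaller ball. Condition \eqref{eqn:flat-hyp} holds in such a ball by \eqref{eqn:conv}, \eqref{eqn:weiss-upper} and monotonicity.

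It remains to rule out creases. The set $\{z\in\del M_i:\Theta_{T_i}(z)\ge1\}$ is closed in $B_1$, omits $0$, and contains all creases. Let $r_i\in(0,1]$ be the radius of the largest open ball about $0$ which misses it. We claim that $r_i\to1$.

Otherwise $r_i\le1/R$ along a subsequence, for some $R\in(1,2]$. After dilating by $1/r_i$, we have $E_i(0,R)=o(\theta_i^2)$, there are no creases in $B_1$, and there are points $z_i\in\del B^n_1$ with $\Theta_{V_i}(z_i)\ge1-\cos\theta_i$. The preceding discussion applies to the dilated sets, and Theorem \ref{thm:conv}(i) gives the height bound of Lemma \ref{lem:move} with $\Lambda=\Lambda(n)$. By Lemma \ref{lem:move}(a), \eqref{eqn:conv} and \eqref{eqn:weiss-upper},
\[
\frac12\le\limsup_i\theta_i^{-2}\Theta_{V_i}(z_i)\le\limsup_i\theta_i^{-2}\Theta_{V_i}\Big(\frac{z_i}2,\frac{R-1}4\Big)\le\frac14,
\]
a contradiction. So $r_i\to1$, and the crease-free argument applies in $B_{15/16}$.

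\textbf{Case 2: $\theta>0$.} By Lemma \ref{lem:density}, the $T_i$ subconverge to a cone $\bC$ of density $(1+\cos\theta)/2$, whose spine contains all limit points of the $\del M_i$. This density lies strictly between $\cos\theta$ and $1$. So $\bC$ is not a multiple of $[\R^n]$, by Lemma \ref{lem:parity}(a). Lemma \ref{lem:cone} now gives flatness. Condition \eqref{eqn:flat-hyp} follows from $\Theta_\bC(z,r)\le\Theta_\bC(0)$ and monotonicity.

\vspace{3mm}

We may therefore apply Lemma \ref{lem:flat}, after a horizontal orthogonal transformation. Over $H_{5/8}$, the set $M\cap B_{7/8}$ is the graph of a solution $w$ of \eqref{eqn:pde}, with $w(0)=0$ and $\|w\|_{C^k}\le C(n,k)\eta$. The set $M\cap B_{1/2}$ is the part of this graph over a star-shaped subset of $H_{3/5}$. So it is smooth and connected.

To prove \eqref{eqn:reg-concl}, put $\psi=\xi\cdot Dw-w$. The unit normal of the graph satisfies $|\nu\cdot e_{n+1}|=\sin\theta/F(Dw)$. Hence
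\[
|x^\perp|=\frac{\sin\theta\,|\psi|}{F(Dw)},\qquad|A_M|\le C\sin\theta\,|D^2w| .
\]
Problem \eqref{eqn:pde} is invariant under $w\mapsto t^{-1}w(t\,\cdot)$. So $\psi$ solves the linearized equation $\dive(D^2G_\theta(Dw)D\psi)=0$ with zero conormal derivative. Linear elliptic estimates, \eqref{eqn:mono} and Lemma \ref{lem:density} give
\[
\sup_{H_{3/5}}|D^2\psi|^2\le C\int_{H_{5/8}}\psi^2\le\frac C{\sin^2\theta}\int_{B_1}|x^\perp|^2\,dT\le\frac{C\,E(0,1)}{\sin^2\theta}.
\]
Finally, $\frac d{dt}\big(tD^2w(t\xi)\big)=D^2\psi(t\xi)$, so $D^2w(\xi)=\int_0^1D^2\psi(t\xi)\,dt$. This proves \eqref{eqn:reg-concl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Theorem \ref{thm:reg}, it suffices to find $r(\delta)$ with $E(0,2r)\le\eps\sin^2\theta$. If there is none, we can find $\Omega_i$ satisfying the hypotheses with $E_i(0,1/i)>\eps\sin^2\theta_i$. The monotone functions $2E_i(0,\cdot)/(1-\cos\theta_i)$ subconverge pointwise. The limit function tends to some $\mu\in(0,1-\delta]$ as the radius tends to zero. After dilating a diagonal subsequence, we may assume that $\theta_i\to\theta$, that the hypotheses still hold, and that
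\[
\frac{2E_i(0,r)}{1-\cos\theta_i}\to\mu\quad\text{for every }r\in(0,1].
\]

\textbf{Case 1: $\theta=0$.} Define $r_i$ as in the previous proof, and suppose that $r_i\to0$ along a subsequence. Dilate by $1/r_i$. Then Theorem \ref{thm:conv}(i) and Lemma \ref{lem:move}(b) give, for each fixed $R\ge4$ and large $i$,
\[
1-\cos\theta_i\le(1-\delta/2)(1-\cos\theta_i)+C\theta_i^2R^{-1}\log^2R .
\]
This is false for large $R$. So there are no creases in a fixed ball about $0$.

Theorem \ref{thm:conv} now gives a variational solution in that ball, with $W_{v,\chi}(0,\cdot)\equiv(1+\mu)\omega_2/2$. As before, $v$ is $1$-homogeneous, and $\chi$ has mean $(1+\mu)/2\in(1/2,1)$ on discs about $0$. In the plane, each component of $\{v>0\}$ is then a half-disc. By \eqref{eqn:inner}, $\chi$ is locally constant in the interior of $\{v=0\}$. So the mean of $\chi$ is $0$, $1/2$ or $1$, a contradiction.

\textbf{Case 2: $\theta>0$.} The $T_i$ subconverge to a cone $\bC$ with
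\[
1+\cos\theta<2\Theta_\bC(0)<2 .
\]
Monotonicity for the double shows that $\bC$ has density less than $2$ at every point of $\R^3_+$. Its link in the open hemisphere is a stationary integral $1$-varifold, and hence a locally finite geodesic network \cite{AlAl}. By the density bound it has multiplicity one, and its only possible vertices are triple junctions.

Near a triple junction, Allard's theorem would give a loop crossing $M_i$ transversally exactly three times. This is impossible, since $1_{\Omega_i}$ jumps at each crossing. So the link is a disjoint union of great half-circles. There is at most one, since each contributes $1/2$ to $\Theta_\bC(0)$.

By Lemma \ref{lem:wedge}, $\bC$ has the form \eqref{eqn:book} after a rotation, with $k\le1$. Since $m_\pm\le\Theta_\bC(0)<1$, Lemma \ref{lem:parity}(a) gives $m_\pm\in\{0,\cos\theta\}$. The inequality $k+m_++m_->1+\cos\theta$ then forces $k=1$ and $m_+=m_-=\cos\theta>0$. This contradicts Lemma \ref{lem:parity}(b).
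\end{proof}

\end{document}
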